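\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\za}{z_\alpha}
\newcommand{\zo}{z_\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Connection graphs determine Sturm global attractors:\\
normal form, nonlinear Floquet theory,\\ and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the global attractors of dissipative scalar parabolic equations
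\[
u_t=u_{xx}+f(t,x,u,u_x)
\]
on an interval, with Neumann boundary conditions. The nonlinearity is either autonomous or periodic in time. All equilibria, or all periodic solutions, are assumed to be hyperbolic. They are the vertices of the connection graph, which records the heteroclinic orbits between vertices of adjacent Morse index.

\smallskip\noindent
We prove that this finite graph determines the dynamics on the attractor, in every dimension. Up to topological conjugacy, the dynamics is an explicit quadratic ODE on a simplicial complex built from the graph.

\smallskip\noindent
We also prove a global nonlinear Floquet theorem: the period map on the attractor of any periodically forced equation is conjugate to the time-one map on the attractor of an autonomous one. Finally, the reversal symmetry which Fiedler and Rocha found in the connection graphs of 3-nose meanders extends to a time reversal of the PDE flow itself, on an invariant sphere of arbitrarily high dimension.
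\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{Intro}

Our subject is the global dynamics of the equation
\begin{equation}\label{PDE}
u_t=u_{xx}+f(t,x,u,u_x),\quad 0<x<1,\qquad u_x=0\ \text{ at }x=0,1.
\end{equation}
We treat two cases in parallel. In the \emph{autonomous case}, $f$ does not depend on $t$, and we put $G:=\R$. In the \emph{periodic case}, $f$ has period $1$ in $t$, and we put $G:=\Z$. Throughout, $f\in C^2$ satisfies the usual sufficient conditions for dissipativeness:
\begin{equation}\label{diss}
f(t,x,u,0)\,u<0\ \text{ for }|u|\geq R,\qquad |f(t,x,u,p)|\leq C(|u|)\,(1+|p|^\gamma),
\end{equation}
with some $R>0$, $0\leq\gamma<2$, and a continuous function $C$.

The phase space is a fractional power space $X\subset C^1[0,1]$ of the Neumann Laplacian. The \emph{global attractor} $\cA=\cA_f\subset X$ is the compact set of initial values $a=a(0)$ of bounded solutions $a(t)$, $t\in\R$. By backward uniqueness, $\Phi^ta:=a(t)$ defines an action of the group $G$ on $\cA$. It is the PDE flow if $G=\R$, and the iteration of the period map $\Phi^1$ if $G=\Z$.

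Let $\cE$ be the set of fixed points of this action. They are the equilibria, or the initial values of the solutions of period $1$. \emph{We assume that all $v\in\cE$ are hyperbolic.} Then $\cE$ is finite. The unstable dimension $i(v)$ is the \emph{Morse index} of $v$. Each $a\in\cA$ has limits
\[
\alpha(a):=\lim_{t\to-\infty}\Phi^ta\in\cE,\qquad \omega(a):=\lim_{t\to+\infty}\Phi^ta\in\cE;
\]
see \cite{bps92,cch92,chpo95}. We write $W^u(v)$ and $W^s(v)$ for the sets of $a\in\cA$ with $\alpha(a)=v$ and $\omega(a)=v$, respectively. Thus $W^s(v)$ is only the part of the stable manifold inside $\cA$. For $v\neq w$ we write $v\leadsto w$, or $w\prec v$, if the \emph{heteroclinic set}
\[
\cH(v,w):=W^u(v)\cap W^s(w)
\]
is nonempty. The \emph{connection graph} $\cC=\cC_f$ has vertex set $\cE$, graded by $i$. Its directed edges are the pairs $v\leadsto w$ with $i(v)=i(w)+1$. The relation $\prec$ is a partial order, and $v\leadsto w$ holds precisely if $\cC$ contains a directed path from $v$ to $w$. This is known in the autonomous case \cite{firo96}, and will follow below in both cases.

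The special feature of \eqref{PDE} is the \emph{zero number} $z$, the number of sign changes of a spatial profile. Along differences of solutions, $z$ cannot increase \cite{an88}. For this reason $\cA$ is called a \emph{Sturm} attractor. Henry and Angenent deduced that stable and unstable manifolds are always transverse \cite{he85,an86}. Chen, Chen, and Hale extended this, and the resulting structural stability, to the periodic case \cite{cch92}.

The autonomous case has a rich global theory. Fusco and Rocha \cite{furo91} compared the orders of the equilibria at $x=0$ and $x=1$ by the \emph{Sturm permutation} $\sigma_f$. This permutation determines the connection graph \cite{firo96,wo02}. Fiedler and Rocha characterized the Sturm permutations as the dissipative Morse meanders \cite{firo99}. They proved that equal permutations yield $C^0$ orbit equivalent attractors \cite{firo00}, and that the unstable manifolds form a regular cell complex \cite{firo14,firo15}. More recently, they computed the connection graphs of all primitive Sturm meanders with three noses \cite{firo23a,firo23b}. After removal of the top vertex, these graphs possess an involution which reverses every edge.

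Three questions remain.

First, how much does a connection graph say about the dynamics? It records only that certain orbits exist. It does not mention the shape of the sets $\cH(v,w)$, or how they fit together. The rigidity theorem of \cite{firo00} does not settle this, because essentially different permutations share the same graph, already for nine equilibria \cite{fi94,firo96,firo20}. Accordingly, the literature distinguishes connection equivalence from the a priori stronger orbit equivalence; see also the recent survey \cite{rfl25} for equations on the circle.

Second, is the reversal symmetry of the 3-nose graphs a symmetry of the PDE flow? That strong form of time reversibility is formulated in \cite{firo23a,firo23b}, but only its consequence for the graph is established there.

Third, can periodic forcing produce attractors which no autonomous equation produces? The autonomous theory rests on ODE shooting for the equilibria, whereas periodic solutions satisfy a PDE.

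We answer all three questions, by an explicit normal form. Call a subset of $\cE$ a \emph{chain} if it is totally ordered by $\prec$. Define the simplicial complex
\begin{equation}\label{Delta}
\Delta:=\Big\{\beta\in[0,1]^{\cE}\ \Big|\ \sum_v\beta_v=1,\ \text{ and }\{v\mid\beta_v>0\}\text{ is a chain}\Big\}.
\end{equation}
Its simplices are the sets of vertices which lie on a common directed path of $\cC$. We identify $v\in\cE$ with the corner $\beta_v=1$. On $\Delta$ we consider the replicator equation, and its flow,
\begin{equation}\label{model}
\dot\beta_v=\beta_v\Big(\sum_w i(w)\beta_w-i(v)\Big),\qquad
(\Psi^t\beta)_v=\frac{e^{-i(v)t}\beta_v}{\sum_w e^{-i(w)t}\beta_w}\,.
\end{equation}

\begin{thm}[Normal form]\label{mainthm}
In the autonomous and in the periodic case, there exists a homeomorphism $h:\cA\to\Delta$ such that $h(v)=v$ for all $v\in\cE$, and
\[
h\circ\Phi^t=\Psi^t\circ h\qquad\text{for all }t\in G.
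\]
\end{thm}

\begin{thm}[Classification]\label{classthm}
Let $f,g$ be both autonomous, or both periodic. Then the dynamics on $\cA_f$ and $\cA_g$ are topologically conjugate if, and only if, the graded graphs $\cC_f$ and $\cC_g$ are isomorphic. Every graph isomorphism extends to a conjugacy. In the autonomous case, both properties are also equivalent to $C^0$ orbit equivalence.
\end{thm}

For nonlinearities \eqref{diss}, this contains the theorem of \cite{firo00}. It replaces equality of permutations by a condition which is necessary as well, and it preserves time. Our proof uses neither \cite{firo00} nor \cite{firo14,firo15}.

\begin{cor}\label{ballcor}
For $v\leadsto w$, the closure of $\cH(v,w)$ is homeomorphic to a closed ball of dimension $i(v)-i(w)$.
\end{cor}

\begin{thm}[Nonlinear Floquet theorem]\label{floquetthm}
For every periodic $f$ there exists an autonomous $g=g(x,u,p)\in C^\infty$, which satisfies \eqref{diss} and has only hyperbolic equilibria, with the following properties.
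\begin{enumerate}[(i)]
\item The period map on $\cA_f$ is conjugate to the time-one map $\Phi_g^1$ on $\cA_g$.
\item The conjugacy preserves the orders of the fixed points at $x=0$ and at $x=1$. In particular, the periodic solutions of $f$ define a Sturm permutation.
\item There is a continuous family of embeddings $P(t)=P(t+1):\cA_g\to X$ such that the bounded solutions of \eqref{PDE} on $t\in\R$ are precisely
\[
u(t)=P(t)\big(\Phi_g^t\,a\big),\qquad a\in\cA_g\,.
\]
\end{enumerate}
\end{thm}

Thus periodic forcing, of any amplitude, creates no new attractors with hyperbolic fixed points.

\begin{thm}[Time reversal]\label{revthm}
Let $\Sigma=\bigcup_{v\in\cE_0}W^u(v)$, where $\cE_0\subseteq\cE$ contains all heteroclinic targets of its elements. Let $\cR$ be an involution of $\cE_0$ which reverses the edges of $\cC$, with $i(v)+i(\cR v)$ independent of $v$. Then $\cR$ extends to an involutive homeomorphism of $\Sigma$ such that
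\[
\cR\circ\Phi^t=\Phi^{-t}\circ\cR\qquad\text{for all }t\in G.
\]
\end{thm}

\begin{cor}\label{nosecor}
Let $\sigma_f$ be one of the 3-nose permutations $\sigma_{rq}$, $rq>1$, of \cite{firo23b}. Then the PDE flow on the entire boundary $(r+q-1)$-sphere of $\cA_f$ is time-reversible, in the strong sense of theorem \ref{revthm}.
\end{cor}

Several ideas in the proofs have precedents. Flows like \eqref{model} on ordered simplicial complexes are classical; see \cite{ni10}. Our interpolation lemma \ref{interlem} is related to Wolfrum's intersections of strong stable and unstable manifolds \cite{wo02}. The resulting charts are a global version of the local product structure of hyperbolic dynamics. They also resemble the charts which Fomin and Shapiro, and Galashin, Karp, and Lam, use for totally positive varieties \cite{fosh00,gkl22}. The recursive construction of a conjugacy along compatible foliations goes back to Palis and Smale \cite{pasm70}, in the perturbative setting. Our two systems are not close to each other, and theorems on topological manifolds take the place of smallness. These theorems are stated in section \ref{Top}.

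The paper proceeds as follows. Section \ref{Zero} proves the interpolation lemma. Section \ref{Prod} derives product charts around all fixed points, and section \ref{Cells} shows that the heteroclinic sets are open cells. In section \ref{Shoot} we construct a shooting curve for periodic solutions. Section \ref{Model} examines the flow \eqref{model} and deduces all remaining results from theorem \ref{mainthm}. That theorem is proved in section \ref{Rec}. We close with a short discussion in section \ref{Dis}.

\section{Zero numbers and interpolation}\label{Zero}

We begin with a cut-off. By the maximum principle, all bounded solutions on $t\in\R$ satisfy $|u|\leq R$. For $M:=\sup|u_x|$, variation of constants over a time interval of length $\tau\leq1$ gives
\[
M\leq C\tau^{-1/2}+C\tau^{1/2}(1+M^\gamma).
\]
The choice $\tau=(1+M^\gamma)^{-1}$ bounds $M$, because $\gamma<2$. The same bounds hold for $\chi f-(1-\chi)u$, uniformly in the cut-off function $0\leq\chi(u,p)\leq1$. If $\chi=1$ on a large enough set, neither $\cA$ nor the dynamics near $\cA$ is changed. We may therefore assume:
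\begin{equation}\label{cutoff}
f(t,x,u,p)+u\quad\text{has compact support in }(u,p).
\end{equation}

We use three published facts. For (F1) see \cite{an88}. For (F2) and (F3) see \cite{he85,an86} in the autonomous case, and \cite{cch92} in the periodic case.

\begin{description}
\item[(F1)] Let $\delta\not\equiv0$ solve a linear Neumann problem $\delta_t=\delta_{xx}+b_1\delta_x+b_0\delta$ for $t\geq t_0$. This may be the equation for a difference of solutions of \eqref{PDE}, or any equation with smooth coefficients. Then $z(\delta(t))$ is nonincreasing. For $t>t_0$ the number of zeros in $[0,1]$ is finite and nonincreasing. It drops strictly across any time at which a multiple zero occurs. Zeros on the boundary count as multiple.
\item[(F2)] The nonzero spectrum of $D\Phi^1(v)$, $v\in\cE$, consists of simple eigenvalues $\mu_0>\mu_1>\dots>0$. The normalized eigenfunction $\varphi_j$ of $\mu_j$ has exactly $j$ zeros, all simple. By definition, $\mu_j>1$ if and only if $j<i(v)$.
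\item[(F3)] Let $a\neq b$ and $\delta_l:=\Phi^la-\Phi^lb$, $l\in\Z$. If $a,b\in W^s(v)$, then for some $j\geq i(v)$
\[
\delta_l/\|\delta_l\|\to\pm\varphi_j\quad\text{and}\quad\|\delta_l\|^{1/l}\to\mu_j\qquad\text{as }l\to+\infty.
\]
If $a,b\in W^u(v)$, the same holds as $l\to-\infty$, for some $j<i(v)$.
\end{description}

By (F1), all zeros of $\delta(t)$ are simple outside a discrete set of times. If $z(\delta(t))$ is constant on an open interval, then $\delta(t,0)$ does not vanish there. Differences of distinct fixed points have only simple zeros.

For $a\neq b$ in $\cA$ we define
\[
\za(a,b):=\lim_{t\to-\infty}z\big(a(t)-b(t)\big),\qquad \zo(a,b):=\lim_{t\to+\infty}z\big(a(t)-b(t)\big).
\]
It is convenient to put $\za(a,a):=-1$ and $\zo(a,a):=\infty$. Both functions are symmetric and $G$-invariant. Monotonicity of $z$ then reads
\begin{equation}\label{pinch}
\za(a,b)<k\leq\zo(a,b)\quad\Longrightarrow\quad a=b.
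\end{equation}
Simple zeros persist under $C^1$-small perturbations. Hence, for each $k\geq0$,
\begin{equation}\label{closed}
\{\za<k\}\ \text{ and }\ \{\zo\geq k\}\ \text{ are closed in }\cA\times\cA.
\end{equation}
For the same reason,
\begin{equation}\label{limits}
\begin{aligned}
\za(a,b)&=z\big(\alpha(a)-\alpha(b)\big)&&\text{if }\alpha(a)\neq\alpha(b),\\
\zo(a,b)&=z\big(\omega(a)-\omega(b)\big)&&\text{if }\omega(a)\neq\omega(b).
\end{aligned}
\end{equation}
If the limits coincide, $\za$ or $\zo$ is the number $j$ of (F3). In particular,
\begin{equation}\label{index}
\za<i(v)\ \text{ on }W^u(v)\times W^u(v),\qquad \zo\geq i(v)\ \text{ on }W^s(v)\times W^s(v).
\end{equation}
By \eqref{pinch}, this excludes homoclinic orbits. Comparison of a heteroclinic orbit with its two limits shows
\begin{equation}\label{drop}
v\leadsto w\quad\Longrightarrow\quad i(w)\leq z(v-w)<i(v).
\end{equation}

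\begin{lem}\label{translem}
Let $a,b,c\in\cA$ and $k\geq0$.
\begin{enumerate}[(i)]
\item If $\alpha(a)=\alpha(b)$, $\za(a,b)<k$, and $\za(c,a)<k$, then $\za(c,b)<k$.
\item If $\omega(a)=\omega(b)$, $\zo(a,b)\geq k$, and $\zo(c,a)\geq k$, then $\zo(c,b)\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
If the limit of $c$ differs from the common limit of $a,b$, use \eqref{limits}. Otherwise, (F3) translates each of the three inequalities into the same exponential upper bound for the respective difference. The triangle inequality then proves the claim.
\end{proof}

\begin{lem}\label{loclem}
Every neighborhood $V$ of $v\in\cE$ in $\cA$ contains a neighborhood $V_0$ with the following properties, for all $c\in V_0$. If $\zo(c,v)\geq i(v)$, then the forward orbit of $c$ stays in $V$, and $\omega(c)=v$. If $\za(c,v)<i(v)$, then the backward orbit stays in $V$, and $\alpha(c)=v$.
\end{lem}

\begin{proof}
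We may take $V$ open, with no other fixed point in its closure. Suppose $c_l\to v$ satisfy $\zo(c_l,v)\geq i(v)$ and first leave $V$ at times $t_l>0$. Then $t_l\to\infty$. Any accumulation point $c$ of $\Phi^{t_l}c_l$ lies outside $V$, and its backward orbit lies in the closure of $V$. Hence $\alpha(c)=v$. Now \eqref{index} and \eqref{closed} give $\za(c,v)<i(v)\leq\zo(c,v)$, contrary to \eqref{pinch}. The second claim is proved in the same way.
\end{proof}

The next lemma is the only existence statement for bounded solutions which the construction of our charts requires. It joins the past of any solution to the future of any other.

\begin{lem}[Interpolation]\label{interlem}
Let $k\geq0$ and $a,b\in\cA$. Then there exists $c\in\cA$ such that
\begin{equation}\label{inter}
\za(c,a)<k\leq\zo(c,b).
\end{equation}
Given $b'\in\cA$ with $\zo(b,b')\geq k$, we may require $\zo(c,b')\geq k$ in addition.
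\end{lem}

\begin{proof}
For $k=0$ take $c=a$. Let $k\geq1$, and put $b':=b$ if no $b'$ is given. Let $L:=\partial_x^2-1$, with Neumann conditions. The space
\[
E:=\operatorname{span}\{\cos j\pi x\mid0\leq j<k\}
\]
is invariant under $L$. It consists of the polynomials in $\cos\pi x$ of degree less than $k$. Its nonzero elements therefore have fewer than $k$ zeros in $[0,1]$.

Fix an integer $T\geq1$. For $\xi\in E$, let $u$ solve \eqref{PDE} with $u(-T)=a(-T)+\xi$. By \eqref{cutoff} and variation of constants,
\begin{equation}\label{voc}
\|u(t)-\psi(t)\|\leq C\quad\text{for }t\geq-T,\qquad\text{where }\psi(t):=e^{(t+T)L}\xi\in E.
\end{equation}
The constant $C$ does not depend on $\xi$ or $T$. Choose $k$ distinct points $x_j\in(0,1)$ at which $b(T)$ and $b'(T)$ coincide. The map $\xi\mapsto(u(T,x_j))_j$ is a bounded continuous perturbation of a linear isomorphism $E\to\R^k$. By Brouwer's theorem it is onto. We select $\xi$ with $u(T,x_j)=b(T,x_j)$ for all $j$, and write $u^T,\psi^T$ for the resulting functions. By (F1),
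\begin{equation}\label{finiteT}
z(u^T-a)<k,\qquad z(u^T-b)\geq k,\qquad z(u^T-b')\geq k\qquad\text{for }-T<t<T,
\end{equation}
except for those differences which vanish identically.

We claim that $\psi^T(t)$ is bounded, uniformly in $T$ and $-T\leq t\leq T-1$. Otherwise $r_T:=\|\psi^T(t_T)\|\to\infty$ along a sequence of such $T$ and $t_T$. We may assume $\psi^T(t_T)/r_T\to\psi_0\in E\setminus\{0\}$. Choose $0<s<1$ such that $e^{sL}\psi_0$ has only simple zeros. By \eqref{voc},
\[
(u^T-b)(t_T+s)/r_T\ \longrightarrow\ e^{sL}\psi_0\qquad\text{in }C^1.
\]
The limit has fewer than $k$ zeros. This contradicts \eqref{finiteT}.

Hence the $u^T$ are uniformly bounded on $[-T,T-1]$. By parabolic smoothing, a subsequence converges, locally uniformly in time, to a bounded solution $c(t)$, $t\in\R$. The inequalities \eqref{finiteT} pass to any nonzero limiting difference, at all times when its zeros are simple. This proves the lemma.
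\end{proof}

\section{Product charts}\label{Prod}

In general the interpolating solution is not unique. It becomes unique when the two given solutions enter and leave a fixed point of Morse index $k$.

\begin{prop}\label{prodprop}
Let $v\in\cE$ and $n:=i(v)$. For $a\in W^s(v)$ and $b\in W^u(v)$ there is exactly one $c=:[a,b]_v\in\cA$ with $\za(c,a)<n\leq\zo(c,b)$. These brackets have the following properties.
\begin{description}
\item[(P1)] The bracket is a $G$-equivariant homeomorphism from $W^s(v)\times W^u(v)$ onto an open set $N_v\subseteq\cA$, and
\[
[a,v]_v=a,\quad [v,b]_v=b,\quad \alpha([a,b]_v)=\alpha(a),\quad \omega([a,b]_v)=\omega(b).
\]
We write $\pi_v[a,b]_v:=b$.
\item[(P2)] Let $w\prec v$. Then $\pi_w\pi_vc=\pi_wc$ whenever both sides are defined.
\item[(P3)] As $a\to v$, we have $\dist([a,b]_v,b)\to0$, uniformly in $b\in W^u(v)$. As $t\to+\infty$, we have $\Phi^ta\to v$, uniformly on compact subsets of $W^s(v)$.
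\end{description}
\end{prop}

\begin{proof}
\emph{Limits and uniqueness.} Let $c$ satisfy the two inequalities; it exists by lemma \ref{interlem}. Suppose $y:=\alpha(c)\neq\alpha(a)$. By \eqref{limits},
\[
\zo(a,y)\leq\za(a,y)=\za(a,c)<n.
\]
Hence $y\neq v$, by \eqref{index}, and $z(y-v)=\zo(a,y)<n$. But $z(y-v)=\za(c,b)\geq\zo(c,b)\geq n$. This contradiction shows $\alpha(c)=\alpha(a)$.

Similarly, suppose $y:=\omega(c)\neq\omega(b)$. Then $\za(b,y)\geq\zo(b,y)=\zo(b,c)\geq n$. Hence $y\neq v$ and $z(y-v)\geq n$. But $z(y-v)=\zo(c,a)\leq\za(c,a)<n$. Therefore $\omega(c)=\omega(b)$.

For two candidates $c,c'$, lemma \ref{translem} now gives $\za(c,c')<n\leq\zo(c,c')$. Thus $c=c'$.

\emph{Proof of} (P1). Uniqueness implies equivariance and the formulas $[a,v]_v=a$, $[v,b]_v=b$. The bracket has closed graph, by \eqref{closed}, and takes values in the compact set $\cA$. Hence it is continuous. If $[a,b]_v=[a',b']_v$, then lemma \ref{translem} gives $\za(a,a')<n\leq\zo(b,b')$. By \eqref{index} and \eqref{pinch}, this forces $a=a'$ and $b=b'$.

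Now let $c_l\to c=[a,b]_v$ in $\cA$. Lemma \ref{interlem} provides $a_l,b_l\in\cA$ with
\[
\za(a_l,c_l)<n\leq\zo(a_l,a),\qquad \za(b_l,b)<n\leq\zo(b_l,c_l).
\]
Any accumulation point $\bar a$ of $a_l$ satisfies $\za(\bar a,c)<n\leq\zo(\bar a,a)$. Lemma \ref{translem}(i) gives $\za(\bar a,a)<n$, and so $\bar a=a$. Thus $a_l\to a$. Lemma \ref{translem}(ii) also gives $\zo(a_l,v)\geq n$. We apply lemma \ref{loclem} to a fixed large iterate of $a_l$, and obtain $a_l\in W^s(v)$ for large $l$. Symmetrically, $b_l\to b$, and $b_l\in W^u(v)$ for large $l$. Then $c_l=[a_l,b_l]_v$ by definition. Hence $N_v$ is open, and the inverse of the bracket is continuous.

\emph{Proof of} (P2). Let $m:=i(w)<n$. The four points $\pi_wc,\ c,\ \pi_vc,\ \pi_w\pi_vc$ have the same $\omega$-limit. Consecutive ones satisfy $\zo\geq m$. By lemma \ref{translem}, so do the first and the last. These two lie in $W^u(w)$, where $\za<m$. Hence they coincide.

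\emph{Proof of} (P3). Let $a_l\to v$ in $W^s(v)$, and $b_l\in W^u(v)$. By compactness, assume $b_l\to b$ and $[a_l,b_l]_v\to c$ in $\cA$. Then $\za(c,v)<n\leq\zo(c,b)$. Lemma \ref{translem}(i) gives $\za(c,b_l)<n$ for every $l$. Hence $\za(c,b)<n$, and $c=b$. This proves the first claim. The second claim follows from lemma \ref{loclem} and a finite covering.
\end{proof}

Note how (P1) implies transitivity of $\leadsto$. Indeed, $a\in\cH(y,v)$ and $b\in\cH(v,w)$ yield $[a,b]_v\in\cH(y,w)$.

\section{Heteroclinic cells}\label{Cells}

In this section we fix $v\in\cE$ with $n:=i(v)\geq1$. We introduce coordinates on $W^u(v)$ which are adapted to the zero number, and then determine the sets $\cH(v,w)$.

\begin{lem}\label{coordlem}
There is a homeomorphism $\eta=(\eta_0,\dots,\eta_{n-1}):W^u(v)\to\R^n$ with $\eta\circ\Phi^t=e^t\eta$, for $t\in G$, and with the following property. For $a\neq b$, the number $j=\za(a,b)$ is the largest index with $\eta_j(a)\neq\eta_j(b)$. Moreover $\eta_j(a)-\eta_j(b)$ has the sign of $a(t,0)-b(t,0)$, for $t\ll0$.
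\end{lem}

\begin{proof}
This is the standard decoupling by invariant foliations. In a $C^1$ chart of the local unstable manifold, $\Phi^1$ has linear part $\operatorname{diag}(\mu_0,\dots,\mu_{n-1})$. Cut off the nonlinear terms of the map or, for $G=\R$, of the vector field. We obtain a $G$-action $F^t$ on $\R^n$ such that $F^1$ is uniformly $C^1$-close to that linear expansion. The chart extends to an equivariant bijection between $\R^n$ and $W^u(v)$. It is a homeomorphism, because the local unstable manifold is a neighborhood of $v$ in $W^u(v)$, by lemma \ref{loclem}.

For $0<j<n$ fix $\mu_j<\gamma_j<\mu_{j-1}$, before cutting off. The condition $|F^la-F^lb|=O(\gamma_j^{\,l})$ defines the \emph{fast leaves of level $j$}, for $l\to-\infty$, and the \emph{slow leaves of level $j$}, for $l\to+\infty$. By the Hadamard-Perron theorem, they form two invariant continuous foliations \cite{hps77,cht97}. The leaves are graphs with small Lipschitz constant, over the first $j$ and the last $n-j$ coordinates, respectively. Each fast leaf meets each slow leaf of the same level in a single point. At levels $0$ and $n$ we use the trivial foliations of the corresponding dimensions.

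Let $S_j$ be the slow leaf of level $j$ through $0$. It is a union of slow leaves of level $j+1$. Let $I_j$ be the intersection of $S_j$ with the fast leaf of level $j+1$ through $0$. This is an invariant curve, and a graph over the $j$-th axis. Projection along the slow and the fast leaves of level $j+1$ gives an equivariant homeomorphism $S_j\to I_j\times S_{j+1}$. By iteration,
\[
\R^n=S_0\ \cong\ I_0\times\dots\times I_{n-1}\,.
\]
The fibers of the projection onto $I_j\times\dots\times I_{n-1}$ are the fast leaves of level $j$. By (F3), these are the classes of the relation $\za<j$. On $I_j$ the action is an orientation preserving expansion, and hence is conjugate to multiplication by $e^t$ on $\R$. This defines $\eta_j$, and proves all claims except the last.

The pairs $(a,b)$ with $\za(a,b)=j$ and $\eta_j(a)>\eta_j(b)$ form a convex set in these coordinates. On that set, the sign of $a(t,0)-b(t,0)$ for $t\ll0$ is locally constant. Indeed, if the difference has $j$ simple zeros at time $t_0$, the same is true for nearby pairs. Their zero numbers then equal $j$ for all $t\leq t_0$, so that the sign at $x=0$ cannot change. The sign is therefore constant on the whole set. If it is negative, replace $\eta_j$ by $-\eta_j$.
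\end{proof}

We abbreviate $\eta_{\geq j}:=(\eta_j,\dots,\eta_{n-1})$. For $w\prec v$ and $m=i(w)$, the definition of the bracket gives
\begin{equation}\label{etabr}
\eta_{\geq m}([a,b]_w)=\eta_{\geq m}(a)\qquad\text{for }a\in\cH(v,w),\ b\in W^u(w).
\end{equation}

\begin{lem}\label{gaugelem}
The attractor also has the following property.
\begin{description}
\item[(P4)] There is a proper continuous function $\rho:W^u(v)\to[0,\infty)$, vanishing only at $v$, with $\rho\circ\Phi^t=e^t\rho$. For each $w\prec v$, it satisfies $\rho([a,b]_w)=\rho(a)$ in a neighborhood of $\cH(v,w)\times\{w\}$ in $\cH(v,w)\times W^u(w)$.
\end{description}
\end{lem}

\begin{proof}
Let $0<m<n$. The set of $c\in W^u(v)\setminus\{v\}$ with $\zo(c,v)\geq m$ is invariant and relatively closed. It is therefore compact modulo $G$. On this set $\eta_{\geq m}\neq0$, by \eqref{pinch}. Hence
\[
\max_{j<m}|\eta_j|<K\max_{j\geq m}|\eta_j|
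\]
holds there, with one constant $K>1$ for all $m$. Put $\rho:=\max_jK^j|\eta_j|$. By \eqref{drop}, the set in question contains $\cH(v,w)$ if $i(w)=m$. Near $\cH(v,w)$, the maximum in $\rho$ is therefore attained at indices $j\geq m$. For $i(w)=0$ this is trivial. Now apply \eqref{etabr}.
\end{proof}

\begin{prop}\label{cellprop}
Let $v\leadsto w$ and $d:=i(v)-i(w)-1$. Then $\cH(v,w)$ is equivariantly homeomorphic to $\R\times\R^d$, where $G$ acts by translation on the first factor.
\end{prop}

\begin{proof}
Let $m:=i(w)$ and $k:=z(v-w)$, so that $m\leq k<n$. For $m\leq j\leq n$ put
\[
\Omega_j:=\eta_{\geq j}\big(\cH(v,w)\big)\subseteq\R^{n-j}.
\]
The map $\eta_{\geq m}$ is injective on $\cH(v,w)$, by \eqref{index} and \eqref{pinch}. If $O\subseteq\cH(v,w)$ is relatively open, then $[O,W^u(w)]_w$ is open in $W^u(v)$, by (P1). By \eqref{etabr}, $\eta_{\geq m}(O)$ is then open in $\R^{n-m}$. Thus $\cH(v,w)\cong\Omega_m$, and all $\Omega_j$ are open. They are invariant under multiplication by $e^t$, $t\in G$. Moreover $0\notin\Omega_j$ for $j\leq k$, because $\za(c,v)\geq\zo(c,v)=k$ on $\cH(v,w)$.

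\emph{Step 1: interpolation inside $W^u(v)$.} Let $c_1\in\cH(v,w)$ and $\zeta\in\R^{n-j}$. We claim that some $c\in W^u(v)$ satisfies
\begin{equation}\label{step1}
\eta_{\geq j}(c)=\zeta,\qquad \zo(c,c_1)\geq j.
\end{equation}
Choose $a\in W^u(v)$ with $\eta_{\geq j}(a)=\zeta$, and then $c$ with $\za(c,a)<j\leq\zo(c,c_1)$. If $\alpha(c)\neq v$, then $\za(c,c_1)=\za(c,a)<j$, contrary to \eqref{pinch}. This proves \eqref{step1}.

\emph{Step 2: $\Omega_{k+1}=\R^{n-k-1}$.} Take $j=k+1$ in \eqref{step1}. If $\omega(c)\neq w$, then
\[
k+1\leq\zo(c,c_1)=\zo(c,w)\leq\za(c,w)=k,
\]
which is absurd. Hence $\zeta\in\Omega_{k+1}$.

\emph{Step 3: the fibers of the projection $\Omega_j\to\Omega_{j+1}$ are intervals.} Let $c_1,c_2\in\cH(v,w)$ have the same $\eta_{\geq j+1}$. Let $\zeta$ lie strictly between $\eta_{\geq j}(c_1)$ and $\eta_{\geq j}(c_2)$, and take $c$ from \eqref{step1}. By lemma \ref{coordlem}, $\za(c,c_1)=\za(c,c_2)=j$. Moreover $c-c_1$ and $c-c_2$ have opposite signs at $x=0$, for $t\ll0$. Suppose $\omega(c)\neq w$. Then $\zo(c,c_2)=\zo(c,c_1)\geq j$. Both zero numbers are therefore constant, and the signs remain opposite forever. But both differences converge to $\omega(c)-w$, which does not vanish at $x=0$. This contradiction shows $\zeta\in\Omega_j$.

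\emph{Step 4: straightening.} Write the points of $\Omega_j$ as $(s,\zeta)$, with $\zeta\in\Omega_{j+1}$. For $m\leq j\leq k$ we measure signed length along the fibers by
\[
\ell_\zeta(s_0,s):=\int_{s_0}^s\frac{d\tau}{\dist\big((\tau,\zeta),\,\R^{n-j}\setminus\Omega_j\big)}\,.
\]
This length is continuous and $G$-invariant. It diverges at both ends of each fiber; for unbounded ends we use $0\notin\Omega_j$.

Let $j<k$. Then $\zeta\neq0$, and there are equivariant local sections $s=\lambda|\zeta|$ with constant $\lambda$. By step 3, a partition of unity on $\Omega_{j+1}/G$ combines them into an equivariant section $s_0(\zeta)$. The map $(s,\zeta)\mapsto(\zeta,\ell_\zeta(s_0(\zeta),s))$ is a continuous bijection $\Omega_j\to\Omega_{j+1}\times\R$. It is a homeomorphism by invariance of domain. The action on the last factor is trivial. Hence $\Omega_m\cong\Omega_k\times\R^{k-m}$.

It remains to consider $j=k$. The fiber over $\zeta=0$ is a nonempty invariant interval which omits $0$. It is therefore a half-line, say $s>0$. By openness and invariance, $\Omega_k$ contains all nonzero points with $s\geq K|\zeta|$, for some $K>0$. We keep those points fixed. For $s\leq K|\zeta|$ we replace $s$ by $K|\zeta|\exp\ell_\zeta(K|\zeta|,s)$. By step 2, this is an equivariant homeomorphism of $\Omega_k$ onto the half-space $s>0$. There, the coordinates $(\log s,\zeta/s)$ complete the proof.
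\end{proof}

For the periodic case we also need to know that the relation $\leadsto$ can be read off from the fixed points. In the autonomous case, the following is a form of Wolfrum's criterion \cite{wo02}.

\begin{lem}\label{adjlem}
Let $v\neq w$ be any fixed points, and $k:=z(v-w)$. Then $v\leadsto w$ if, and only if, $i(v)>k$ and no $y\in\cE$ strictly between $v$ and $w$ at $x=0$ satisfies $z(y-v)=z(y-w)=k$.
\end{lem}

\begin{proof}
Let $c\in\cH(v,w)$. Then $i(v)>k$, by \eqref{drop}. For $y$ as described, $c(t)-y(t)$ would have constant zero number, and yet change sign at $x=0$. This is impossible.

Conversely, choose $a\in W^u(v)$ with $\eta_{\geq k}(a)=(\pm1,0,\dots,0)$, using the sign of $w-v$ at $x=0$. Apply lemma \ref{interlem} with $b=w$ and $b'=v$. As in step 1 above, $\zo(c,v)\geq k$ forces $\alpha(c)=v$. Hence $\eta_{\geq k}(c)=\eta_{\geq k}(a)$. Both $c-v$ and $c-w$ now have constant zero number $k$, and $c(t,0)$ stays between $v(t,0)$ and $w(t,0)$. The limit $y:=\omega(c)$ differs from $v$. By assumption it must be $w$.
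\end{proof}

\section{Shooting for periodic solutions}\label{Shoot}

ODE shooting drops the boundary condition at $x=1$. For periodic solutions, this would leave a whole free function of $t$. Instead, we require the flux at $x=1$ to be \emph{constant in time}, and leave the constant $s$ free:
\begin{equation}\label{flux}
u_x(t,0)=0,\qquad u_x(t,1)=s.
\end{equation}
A zero number survives under this condition. For a $C^1$ profile $\delta$ with $\delta_x(1)=s\neq0$, let
\[
\nu(\delta):=\#\{0\leq x<1\mid\delta(x)=0\}+\begin{cases}1&\text{if }s\,\delta(1)\leq0,\\0&\text{otherwise.}\end{cases}
\]
Near profiles with only simple zeros and $\delta(0)\neq0$, the number $\nu$ is locally constant in $C^1$.

\begin{lem}\label{nulem}
Let $\delta$ be a smooth solution of $\delta_t=\delta_{xx}+b_1\delta_x+b_0\delta$, $t\in\R$, with smooth coefficients. Assume \eqref{flux} with $s\neq0$. Then $\nu(\delta(t))$ is finite and nonincreasing, and it drops strictly at multiple zeros.
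\end{lem}

\begin{proof}
Fix a compact time interval. Extend $\delta_x$ smoothly to $x\leq2$, with the sign of $s$ for $1\leq x<2$, and vanishing at $x=2$. Make its integral so large that the resulting extension of $\delta$ satisfies $s\,\delta(t,2)>0$. Then the extension has no multiple zeros in $[1,2]$, and it has exactly $\nu(\delta(t))$ zeros in $[0,2]$.

Extend $b_1,b_0$ smoothly as well. The residual $r:=\delta_t-\delta_{xx}-b_1\delta_x-b_0\delta$ vanishes for $x\leq1$. For $x\geq1$, add $r\cdot(\delta_x,\delta)/(\delta_x^2+\delta^2)$ to $(b_1,b_0)$. The extension then solves a smooth linear Neumann problem on $[0,2]$, and (F1) applies.
\end{proof}

Together with (F1), for $s=0$, we obtain for every $s$:
\begin{equation}\label{simple}
\text{a periodic solution $\delta\not\equiv0$ which satisfies \eqref{flux} has no multiple zeros.}
\end{equation}

\begin{prop}\label{shootprop}
For each periodic $f$ there are an autonomous $g\in C^\infty$, with \eqref{cutoff} and with hyperbolic equilibria, and a bijection $\cE_f\to\cE_g$. The bijection preserves the Morse indices, the zero numbers of differences, both boundary orders, and the relation $\leadsto$.
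\end{prop}

\begin{proof}
By lemma \ref{adjlem}, the claim on $\leadsto$ follows from the others. The other data persist under $C^1$-small changes of $f$ within a fixed compact set of $(u,p)$. This follows from compactness, hyperbolicity, and simplicity of zeros. We may therefore assume $f\in C^\infty$.

\emph{Step 1: the shooting family.} We claim that for each $a\in\R$ there is exactly one $1$-periodic solution $U=U(t,x;a)$ of the differential equation in \eqref{PDE} with $U(0,0;a)=a$, which satisfies \eqref{flux} for some $s=s(a)$. Uniqueness follows from \eqref{simple}, since the difference of two candidates has a multiple zero at $t=x=0$.

For existence, let $\cK\phi(t):=\int_{-\infty}^te^{(t-\tau)L}\phi(\tau)\,d\tau$, with $L=\partial_x^2-1$ as before. The operator $\cK$ is compact from the continuous periodic functions to $Y:=C(\R/\Z,C^1[0,1])$. Our problem is equivalent to the fixed point equation
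\begin{equation}\label{fix}
U=\cK\phi+\big(a-(\cK\phi)(0,0)\big)\cosh x,\qquad \phi:=f(t,x,U,U_x)+U,
\end{equation}
in $Y$. Since $\phi$ is uniformly bounded, Schauder's theorem provides a solution. The linearization of \eqref{fix} is a compact perturbation of the identity. It is injective by \eqref{simple}, and hence invertible. The implicit function theorem and parabolic regularity show that $U$ is smooth in $(t,x,a)$. For large $|a|$ we have $U=a\cosh x$, by \eqref{cutoff} and uniqueness.

\emph{Step 2: the autonomous equation.} Apply \eqref{simple} to differences within the family $U$, and to the derivative $U_a$. It shows that
\[
(x,a)\ \longmapsto\ \big(x,\,U(0,x;a),\,U_x(0,x;a)\big)
\]
is an injective immersion of $[0,1]\times\R$ into $[0,1]\times\R^2$. The map is proper, and hence an embedding. As in \cite{firo99}, we turn the embedded surface into an ODE shooting surface. The function $U_t(0,x;a)$ has compact support on it. Extend this function to a smooth, compactly supported $r(x,u,p)$, and put
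\[
g(x,u,p):=f(0,x,u,p)-r(x,u,p).
\]
Then $U(0,\cdot\,;a)$ solves $0=u_{xx}+g(x,u,u_x)$, with $(u,u_x)=(a,0)$ at $x=0$. Hence $\cE_g$ and $\cE_f$ are the same set of profiles, namely the $U(0,\cdot\,;a)$ with $s(a)=0$.

\emph{Step 3: Morse indices.} Let $s(a)=0$ and $\psi:=U_a(\cdot,\cdot\,;a)$. This is a nonzero periodic solution of the linearized equation, with flux $s'(a)$. Hyperbolicity for $f$ implies $s'(a)\neq0$. The profile $\psi(0)$ also solves the linearized ODE for $g$, and spans its solutions with the Neumann condition at $x=0$. Hence $s'(a)\neq0$ implies hyperbolicity for $g$.

We claim that the Morse index for $f$ equals $\nu(\psi(0))$. Add to $\psi$, or subtract from it, the Floquet solution through $\varphi_j$. Lemma \ref{nulem} shows that
\[
l\ \longmapsto\ \nu\big(\psi(0)\pm\mu_j^{\,l}\varphi_j\big),\qquad l\in\Z,
\]
is nonincreasing. For small $\mu_j^{\,l}$ the value is $\nu(\psi(0))$. For large $\mu_j^{\,l}$ it is $j$ for one choice of sign, and $j+1$ for the other; see (F2). Thus $\mu_j>1$ implies $\nu(\psi(0))\geq j+1$, whereas $\mu_j<1$ implies $\nu(\psi(0))\leq j$. This proves the claim. The same argument applies to $g$, with the stationary solution $\psi(0)$ of its linearization. Hence the two Morse indices agree.
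\end{proof}

\section{The simplicial model}\label{Model}

We now check that $(\Delta,\Psi^t)$ shares the properties (P1)--(P4). Primes indicate objects of the model. The limits $\alpha(\beta)$ and $\omega(\beta)$ are the largest and the smallest element of the chain which supports $\beta$.

Let $N_v':=\{\beta_v>0\}$. In the coordinates $\xi_y:=\beta_y/\beta_v$, $y\neq v$, the flow is linear:
\[
\xi_y\ \longmapsto\ e^{(i(v)-i(y))t}\xi_y\,.
\]
The coordinates with $v\prec y$ describe ${W^s}'(v)$. Those with $y\prec v$ describe ${W^u}'(v)$. All others vanish. The two groups vary independently, by transitivity of $\prec$. This gives (P1). The projection $\pi_v'$ deletes the coordinates above $v$ and normalizes, which gives (P2). In $\R^{\cE}$, the bracket $[a,b]_v'$ is the normalization of the vector $b+b_v(a/a_v-v)$, and $b_v\leq1$. Together with linearity of the flow, this gives (P3). For (P4) take
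\[
\rho':=\max_{y\prec v}\ \xi_y^{\,1/(i(v)-i(y))}.
\]
Indeed, passage from $a\in\cH'(v,w)$ to a nearby $[a,b]_w'$ only adds small coordinates $\xi_y$ with $y\prec w$.

Finally, for $w\prec v$ we define the cone
\[
\Lambda(v,w):=\big\{(\xi_y)_{w\prec y\prec v}\ \big|\ \xi_y\geq0,\ \text{ and }\{y\mid\xi_y>0\}\text{ is a chain}\big\}.
\]
Each orbit in $\cH'(v,w)$ crosses $\xi_w=1$ exactly once. Therefore
\begin{equation}\label{modelcell}
\cH'(v,w)\ \cong\ \R\times\Lambda(v,w),
\end{equation}
where the flow is translation on the first factor. At this point we do not know that $\Lambda(v,w)$ is a manifold. That will emerge from the recursion in section \ref{Rec}.

For the rest of this section we assume theorem \ref{mainthm}.

\subsection{Proof of theorem \ref{classthm} and corollary \ref{ballcor}}

In the autonomous case, we compare the orbit spaces in proposition \ref{cellprop} and in \eqref{modelcell}. Theorem \ref{mainthm} gives
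\begin{equation}\label{cone}
\Lambda(v,w)\cong\R^d,\qquad d=i(v)-i(w)-1.
\end{equation}
By proposition \ref{shootprop}, this also holds in the periodic case.

For $d\geq1$ there must therefore be some $w\prec y\prec v$. By induction, $\leadsto$ is the transitive closure of $\cC$. A graph isomorphism thus preserves chains and Morse indices. It conjugates the two models, by a permutation of coordinates, and hence conjugates the attractors. Conversely, a conjugacy maps fixed points to fixed points and preserves the limits $\alpha,\omega$. The same holds for an orbit equivalence of flows, which preserves the direction of time by definition. Both preserve $i(v)=\dim W^u(v)$. This proves theorem \ref{classthm}.

Let $\Delta_0\subseteq\Delta$ be the subcomplex of chains strictly between $w$ and $v$. The closure of $\cH'(v,w)$ is the join of $\Delta_0$ with the edge from $v$ to $w$. This join is homeomorphic to the cone over the suspension of $\Delta_0$. The suspension is the one-point compactification of $\Lambda(v,w)$, and hence a $d$-sphere by \eqref{cone}. This proves corollary \ref{ballcor}. \qed

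\subsection{Proof of theorem \ref{floquetthm}}

Take $g$ from proposition \ref{shootprop}. Then $f$ and $g$ have the same model. Theorem \ref{mainthm} provides a homeomorphism $P_0:\cA_g\to\cA_f$ which extends the given bijection of fixed points and satisfies $P_0\Phi_g^1=\Phi_f^1P_0$. This proves (i) and (ii). For (iii), let $S(t)a:=a(t)$ denote the solution operator of $f$ on $\cA_f$, for all real $t$. Put $P(t):=S(t)P_0\Phi_g^{-t}$. Since $S(t+1)=S(t)\Phi_f^1$, we obtain $P(t+1)=P(t)$. \qed

\subsection{Proof of theorem \ref{revthm} and corollary \ref{nosecor}}

The conjugacy $h$ maps $\Sigma$ onto the subcomplex of chains in $\cE_0$. The involution $\cR$ reverses directed paths, and hence permutes these chains. It acts on the subcomplex by $(\cR\beta)_{\cR v}:=\beta_v$. Since $i(v)+i(\cR v)$ is constant, the explicit formula \eqref{model} shows $\cR\Psi^t=\Psi^{-t}\cR$. The required involution of $\Sigma$ is $h^{-1}\cR h$.

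For $\sigma_{rq}$, the attractor is a ball with a single equilibrium $\mathcal O$ of maximal Morse index $r+q$. Its boundary sphere is $\Sigma$, for $\cE_0=\cE\setminus\{\mathcal O\}$. The involution $A^j_k\leftrightarrow B^{r-j}_{q-k}$ of $\cE_0$ reverses all edges and exchanges the Morse indices $i$ and $r+q-1-i$. See theorems 1.6, 1.7, and section 4.3 of \cite{firo23b} for these facts and for the labels. Hence theorem \ref{revthm} applies. \qed

\section{Recursion over unstable manifolds}\label{Rec}

This section proves theorem \ref{mainthm}. We construct $h$ on one unstable manifold at a time, by increasing Morse index. Within $W^u(v)$ we proceed through the sets $\cH(v,w)$, by increasing dimension. The argument is carried out first for $G=\R$, and then for $G=\Z$.

In either case we work with a discrete group $\Gamma$. For $G=\R$ we pass to a cross section and take $\Gamma:=\{0\}$. For $G=\Z$ we take $\Gamma:=\Z$. A set is \emph{cocompact} if it is $\Gamma$-invariant with compact quotient. In sections \ref{Top} and \ref{Step}, equivariance refers to $\Gamma$.

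\subsection{Two lemmas on manifolds}\label{Top}

We use the following theorems.

\begin{description}
\item[(T1)] A bicollared $(d-1)$-sphere in $\R^d$ bounds a closed $d$-ball \cite{br60}. An increasing union of a sequence of open subsets, each homeomorphic to $\R^d$, is homeomorphic to $\R^d$ \cite{br61}.
\item[(T2)] Let $U$ be open in a topological manifold $O$, and let $C\subset U$ be compact. Let $A_1\subset\inte A_2$ be closed subsets of $O$. Consider open embeddings $\theta:U\to O$ which are the identity on $A_2\cap U$, and are sufficiently close to the inclusion in the compact-open topology. To these one can assign open embeddings $\tilde\theta:U\to O$, continuously in $\theta$, with the following properties. Each $\tilde\theta$ is the identity on $C\cup(A_1\cap U)$. It agrees with $\theta$ outside a fixed compact subset of $U$. The inclusion is assigned to itself. See \cite[theorem 5.1]{edki71} and \cite{si72}.
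\item[(T3)] Let $T'$ be a compact topological $(d+1)$-manifold. Any homotopy equivalence $T'\to S^1\times D^d$ which restricts to a homeomorphism of the boundaries is homotopic, relative to the boundary, to a homeomorphism. This is classical for surfaces. In dimension three it follows from \cite{wa68} and Perelman's proof of the Poincar\'e conjecture. For dimension four see \cite[section 11.5]{frqu90}, and for higher dimensions \cite[essay V, appendix C]{kisi77}. See also \cite{dahi25}.
\end{description}

Theorem (T3) is needed only in the periodic case.

Let $\Gamma$ act freely and properly on locally compact spaces $M,M'$. A \emph{homeomorphism at infinity} is an equivariant homeomorphism between the complements of cocompact sets in $M$ and $M'$, with the following property. On the quotients, it extends by $\infty\mapsto\infty$ to a homeomorphism between neighborhoods of $\infty$ in the one-point compactifications.

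\begin{lem}\label{extlem}
Let $M=\R^d$ if $\Gamma=\{0\}$. Let $M=\R\times\R^d$, with translation on the first factor, if $\Gamma=\Z$. Then every homeomorphism at infinity $h$, from $M$ to itself, agrees outside a cocompact set with an equivariant homeomorphism of $M$.
\end{lem}

\begin{proof}
For $d=0$ the whole space is cocompact, and we take the identity. Let $d\geq1$. We also write $h$ for the induced map in $Q:=M/\Gamma$. Let $D\subset\R^d$ be a closed ball. Put $T:=D$ or $T:=S^1\times D$, respectively. Choose $D$ so large that $h$ is defined on $E:=Q\setminus\inte T$. Then $h(E)$ is closed, and
\[
T':=Q\setminus h(\inte E)
\]
is a compact manifold with bicollared boundary $h(\partial T)$. Since $h(E)\cong\partial T'\times[0,\infty)$, the set $T'$ is a deformation retract of $Q$. It suffices to extend $h^{-1}:\partial T'\to\partial T$ to a homeomorphism $T'\to T$, compatibly with the given lift on the boundary.

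For $\Gamma=\{0\}$, the set $T'$ is a ball by (T1), and we extend radially.

For $\Gamma=\Z$, the given lift has the form $(s,\zeta)\mapsto(s+\tau(s,\zeta),\,\zeta'(s,\zeta))$. Here $\tau\in\R$ and $\zeta'\in D$ are invariant, i.e.~they are functions on $\partial T'$. Extend both over $T'$, by Tietze's theorem. The resulting equivariant map descends to a map $T'\to T$ which is an isomorphism on $\pi_1=\Z$. Both spaces have the homotopy type of a circle, so this map is a homotopy equivalence. Apply (T3) and lift the homotopy. The lift remains unchanged on the boundary.
\end{proof}

For the second lemma, let $\Gamma$ act freely and properly on a manifold $O$. Let $\Gamma$ also act on $B=\R^m$, fixing $0$. Consider equivariant local homeomorphisms from an invariant open neighborhood of $O\times\{0\}$ to $O\times B$. We call such a map \emph{fibered} if it has the form
\[
\theta(a,b)=(\theta_b(a),b),\qquad\text{with }\theta_0=\mathrm{id}.
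\]

\begin{lem}\label{fiblem}
Let $\theta$ be fibered, and let $D\subseteq O$ be cocompact. Then there is a fibered $\tilde\theta$ which is the identity near $D\times\{0\}$, and which agrees with $\theta$ near all points of $O\times\{0\}$ outside a cocompact set.
\end{lem}

\begin{proof}
Cover $D$ by the translates of finitely many compact sets $C_1,\dots,C_r$. Choose them with open neighborhoods $U_\iota$ whose closures are compact and disjoint from their own nontrivial translates. Suppose $\theta$ is already the identity near $A\times\{0\}$, where $A:=\Gamma(C_1\cup\dots\cup C_{\iota-1})$.

A local homeomorphism which is injective on a compact set is injective near that set. For small $b$, the $\theta_b$ are therefore open embeddings of $U_\iota$. They converge to the inclusion as $b\to0$. For small $b$ they are also the identity on $A_2$, where $A_1\subset\inte A_2$ are suitable compact neighborhoods of $A\cap\overline{U_\iota}$. Apply (T2), with a compact neighborhood $C$ of $C_\iota$.

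Replace $\theta_b$ by $\tilde\theta_b$ on $U_\iota$, transport this change by $\Gamma$, and shrink the domain accordingly. The new map is continuous and locally injective. By invariance of domain, it is again fibered. It is the identity near $(A\cup\Gamma C_\iota)\times\{0\}$. After $r$ steps the lemma follows.
\end{proof}

\subsection{The induction hypothesis}\label{Ind}

Suppose $h$ is already defined on $W^u(w)$ for all $w\prec v$. Consider a continuous map, again called $h$, from a subset of $W^u(v)\setminus\{v\}$ to ${W^u}'(v)$. We call it \emph{compatible} at $c$ if
\begin{equation}\label{compat}
\pi_w'\circ h=h\circ\pi_w\quad\text{near }c,\qquad\text{where }w:=\omega(c).
\end{equation}
This includes the requirement $h(c)\in N_w'$. Our \emph{induction claim} is:
\begin{equation}\label{ind}
\begin{gathered}
\text{there is a $G$-equivariant homeomorphism }h:W^u(v)\to{W^u}'(v)\\
\text{which is compatible at every }c\neq v.
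\end{gathered}
\end{equation}
For $i(v)=0$ both sets consist of $v$ alone. Now fix $v$ with $i(v)\geq1$, and assume \eqref{ind} for all smaller Morse indices.

Compatibility at $c$ implies $\pi_w'h(c)=h(w)=w$, i.e.~$\omega(h(c))=\omega(c)$.

Compatibility is also an open condition. Indeed, let $\bar c$ be near $c$, and $y:=\omega(\bar c)$. Then $y=\omega(\pi_w\bar c)$, so that $y=w$ or $y\prec w$. Only the second case needs proof. By \eqref{compat} and the induction hypothesis, the four points $\bar c,\ \pi_w\bar c,\ h(\bar c),\ \pi_w'h(\bar c)$ all have $\omega$-limit $y$. Near $\bar c$ all terms in the following calculation are therefore defined:
\[
\pi_y'h=\pi_y'\pi_w'h=\pi_y'h\pi_w=h\pi_y\pi_w=h\pi_y\,.
\]
Here we have used (P2) twice, and compatibility on $W^u(w)$ at $\pi_w\bar c$.

With $\rho$ from (P4), we now put
\[
Z:=\{\rho=1\}\quad\text{if }G=\R,\qquad Z:=W^u(v)\setminus\{v\}\quad\text{if }G=\Z.
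\]
Define $Z'$ likewise in the model. The group $\Gamma$ acts freely and properly on $Z$ and $Z'$, with compact quotients. It suffices to construct a compatible $\Gamma$-equivariant homeomorphism $Z\to Z'$. For $G=\R$ we then extend it along orbits; this preserves compatibility, because the $\pi_w$ are equivariant. In both cases we finally put $h(v):=v$. The ratio $(\rho'\circ h)/\rho$ is invariant, and therefore bounded above and below by positive constants. Hence $h$ and $h^{-1}$ are continuous at $v$.

\subsection{Extension over one heteroclinic set}\label{Step}

Enumerate the $w\prec v$ by nonincreasing Morse index. Fix one such $w$, and let
\[
M:=Z\cap W^s(w),\qquad F:=\{c\in Z\mid\omega(c)\text{ precedes $w$ in the enumeration}\}.
\]
Define $M',F'$ likewise. By (P1), the $\omega$-limits of points near $c$ are equal to $\omega(c)$ or lie below it. Hence $F$ and $F\cup M$ are closed in $Z$, and are cocompact. The same holds in the model.

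Suppose we have a compatible equivariant homeomorphism $h:V\to V'$ between invariant open neighborhoods of $F$ in $Z$ and of $F'$ in $Z'$. Initially all four sets are empty. We construct such a homeomorphism for $F\cup M$ and $F'\cup M'$. After finitely many steps, this yields $h:Z\to Z'$ and proves \eqref{ind}.

\emph{Step 1: both sets $M,M'$ are standard.} Since $h$ preserves $\omega$, it maps $F$ onto $F'$ and $V\cap M$ onto $V'\cap M'$. Collapsing $F/\Gamma$ to a point, in $(F\cup M)/\Gamma$, gives the one-point compactification of $M/\Gamma$; if $F$ is empty, we add an isolated point instead. Therefore $h$ restricts to a homeomorphism at infinity, from $M$ to $M'$. Let $d:=i(v)-i(w)-1$.

First let $G=\R$. Then $M\cong\R^d$ by proposition \ref{cellprop}, and $M'\cong\Lambda:=\Lambda(v,w)$ by \eqref{modelcell}. We claim $\Lambda\cong\R^d$. For $d=0$, no fixed point lies strictly between $w$ and $v$, and $\Lambda$ is a point. For $d\geq1$, the homeomorphism at infinity shows that $\Lambda\cup\{\infty\}$ is locally Euclidean of dimension $d$ at $\infty$. The inversion $\xi\mapsto\xi/|\xi|^2$ exchanges $\infty$ and $0$. Hence $0$ has a bounded open neighborhood in $\Lambda$ which is homeomorphic to $\R^d$. A sequence of dilates of this neighborhood increases to $\Lambda$. By (T1), $\Lambda\cong\R^d$.

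Next let $G=\Z$. By proposition \ref{shootprop}, the same cone $\Lambda$ occurs for an autonomous equation. That case is already complete, and so $\Lambda\cong\R^d$. By proposition \ref{cellprop} and \eqref{modelcell}, both $M$ and $M'$ are equivariantly homeomorphic to $\R\times\R^d$.

\emph{Step 2: extension over $M$.} Lemma \ref{extlem} provides an equivariant homeomorphism $\chi:M\to M'$ which agrees with $h$ outside a cocompact set $K$, where $M\setminus V\subseteq K\subseteq M$.

The bracket $[\cdot,\cdot]_w$ identifies a neighborhood of $M\times\{w\}$ in $M\times W^u(w)$ with a neighborhood of $M$ in $Z$. For $G=\Z$ this is (P1). For $G=\R$ we also use (P4). The same holds in the model. Hence
\[
\hat\chi\big([a,b]_w\big):=[\chi(a),h(b)]_w'
\]
is an equivariant homeomorphism between invariant neighborhoods of $M$ and $M'$. It satisfies \eqref{compat} along $M$.

\emph{Step 3: transition from $\hat\chi$ to $h$.} Let $O:=M\setminus K$ and $B:=W^u(w)\cong\R^{i(w)}$. The maps $h$ and $\hat\chi$ agree on $O$, and both satisfy \eqref{compat} there. In the bracket chart, $\theta:=\hat\chi^{-1}h$ is therefore fibered.

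Choose a cocompact neighborhood $K_1$ of $K$ in $M$. Apply lemma \ref{fiblem} with $D:=\partial K_1\subset O$; boundaries and interiors refer to $M$. Then choose a cocompact neighborhood $K_2$ of $K_1$ in $M$, so large that $\tilde\theta=\theta$ near $M\setminus\inte K_2$. We use the maps
\[
\hat\chi\ \text{ near }K_1,\qquad
\hat\chi\,\tilde\theta\ \text{ near }K_2\setminus\inte K_1,\qquad
h\ \text{ near }(F\cup M)\setminus\inte K_2\,.
\]
These three cocompact sets cover $F\cup M$. The maps agree near their pairwise intersections. By compactness in $Z/\Gamma$, they combine into one equivariant local homeomorphism on a small invariant neighborhood of $F\cup M$.

The combined map equals $h$ on $F$ and $\chi$ on $M$. It therefore maps $F\cup M$ bijectively onto $F'\cup M'$. On the quotients, it is injective near the compact set $(F\cup M)/\Gamma$. Since $\Gamma$ acts freely, it is a homeomorphism between smaller invariant neighborhoods. It is compatible at each point of $F\cup M$, and hence nearby, by section \ref{Ind}. This completes the extension, and the proof of \eqref{ind}.

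\subsection{Continuity}

The maps \eqref{ind} combine into a $G$-equivariant bijection $h:\cA\to\Delta$, with $h(v)=v$. Since $\cA$ is compact, only continuity remains to be shown. Let $\cA_v$ be the union of $W^u(v)$ and all $W^u(w)$ with $w\prec v$. We prove, by induction on $i(v)$, that $\cA_v$ is closed and $h$ is continuous on $\cA_v$. The finitely many sets $\cA_v$ cover $\cA$.

Let $c_l\in\cA_v$ converge to $c\in\cA$. It suffices to show $c\in\cA_v$, and $h(c_l)\to h(c)$ along a subsequence. By induction, we may assume $c_l\in W^u(v)$. Since $\rho$ is proper and $h$ is continuous on $W^u(v)$, we may also assume $\rho(c_l)\to\infty$. Passing to a subsequence, we can write
\[
c_l=\Phi^{t_l}\bar c_l\,,\qquad t_l\to+\infty,\qquad \bar c_l\to\bar c\in W^u(v)\setminus\{v\}.
\]
Let $w:=\omega(\bar c)\prec v$. By (P1) and compatibility at $\bar c$, we have for large $l$
\[
\bar c_l=[a_l,\bar b_l]_w\,,\qquad h(\bar c_l)=[a_l',h(\bar b_l)]_w'\,,\qquad\text{with }a_l\to\bar c,\quad a_l'\to h(\bar c).
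\]
With $b_l:=\Phi^{t_l}\bar b_l\in W^u(w)$, equivariance gives
\[
c_l=[\Phi^{t_l}a_l\,,b_l]_w\,,\qquad h(c_l)=[\Psi^{t_l}a_l'\,,h(b_l)]_w'\,.
\]
By (P3), both first entries converge to $w$, and consequently
\[
\dist(c_l,b_l)\to0,\qquad\dist\big(h(c_l),h(b_l)\big)\to0.
\]
Thus $b_l\to c$. By the induction hypothesis for $\cA_w$, we have $c\in\cA_w\subset\cA_v$ and $h(b_l)\to h(c)$. Hence $h(c_l)\to h(c)$. This proves theorem \ref{mainthm}. \qed

\section{Discussion: what the connection graph forgets}\label{Dis}

The autonomous theory associates a permutation, a signed cell complex, and a connection graph to each attractor. The signed complex records the zero numbers between connected equilibria, together with their signs at $x=0$. It determines the Sturm permutation \cite{firo20}. The connection graph determines neither of the two. Theorem \ref{classthm} shows that the information lost in passing to the graph is exactly the information which a topological conjugacy does not see.

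In particular, the conjugacies of theorem \ref{classthm} cannot preserve all signed zero numbers when the two permutations differ. They cannot be diffeomorphisms in general, either, since the multipliers $\mu_j$ vary with $f$. The reversors of theorem \ref{revthm} are likewise only asserted to be homeomorphisms.

It is worth noting that the statements of lemmas \ref{translem}--\ref{interlem} are symmetric under time reversal, if the order of the zero numbers is reversed as well. Diffusion enters their proofs, but leaves no preferred direction of time in the local structure of the normal form. For an invariant sphere as in corollary \ref{nosecor}, reversibility is therefore decided by the finite graph alone.

Our proofs use hyperbolicity, the dissipativeness conditions \eqref{diss}, and Neumann boundary conditions. We have not treated other separated boundary conditions, or quasilinear equations. On the circle, rotating waves make their periods into conjugacy invariants, so that at best an orbit equivalence can be expected. We do not know whether the connection graphs surveyed in \cite{rfl25} classify those attractors. Nor do we know whether theorem \ref{floquetthm} extends to quasi-periodic forcing.

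\end{document}
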